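# Exact big Ramsey degrees of all countable linear orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boyland, Gasarch, Hurtig and Rust computed the big Ramsey degrees $T(n,\alpha)$ of the ordinals $\alpha<\omega^\omega$. We give a formula for $T(n,L)$ for every countable scattered order $L$ of finite Hausdorff rank, and an exact recursion for $T(1,L)$ in every rank. Together with theorems of Devlin and Mašulović, this determines $T(n,L)$ for every countable linear order and every $n$. We also find the sharp asymptotics of $T(n,L)$ in finite rank. As a consequence, the big Ramsey degrees of an infinite ordinal below $\omega^\omega$ determine the ordinal.

## 1. Introduction

All orders are countable and linear. The *big Ramsey degree* $T(n,L)$ is the least $t$ such that every finite colouring of the $n$-subsets of $L$ takes at most $t$ values on some copy of $L$ inside $L$. It is $\infty$ if no such $t$ exists.

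Write $A\le B$ if $A$ embeds in $B$, write $A\equiv B$ if $A\le B\le A$, and write $A<B$ if $A\le B\not\le A$. The degree $T(n,L)$ depends only on the $\equiv$-class of $L$. The product $AB$ consists of $B$ copies of $A$. The reverse of $\omega$ is $\omega^*$, and $\zeta=\omega^*+\omega$. An order $L$ is *scattered* if $\mathbb Q\not\le L$. The orders $0$ and $1$ have *Hausdorff rank* $0$, and the $\zeta$-indexed sums of orders of rank at most $d$ are the orders of rank at most $d+1$.

### Previously known results

* If $L$ is not scattered, then $L\equiv\mathbb Q$ and $T(n,L)=\tan^{(2n-1)}(0)$ for $n\ge1$ (Devlin [4]).
* If $L$ is scattered, then $T(1,L)$ is finite (Laver [8]).
* If $L$ is scattered of infinite rank, then $T(n,L)=\infty$ for all $n\ge2$ (Mašulović [9]).
* If $L$ has finite rank, then all $T(n,L)$ are finite. This is due to Mašulović and Šobot [10] for ordinals, and to Dasilva Barbosa, Mašulović and Nenadov [3], building on [9], in general.
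* Boyland, Gasarch, Hurtig and Rust [2] computed $T(n,\alpha)$ exactly, by recurrences, for ordinals $\alpha<\omega^\omega$.

For scattered orders other than these ordinals and their reverses, we know of exact values only in special cases, such as $T(n,\zeta)=2^n$ and $T(1,\omega^\beta)=1$ (see [2, 10]).

### New results

Let $\xi\in\{\omega,\omega^*\}$ and let $D$ be a nonempty countable set of orders. Let $\Sigma^\xi D$ denote a $\xi$-indexed sum of members of $D$ in which each member occurs infinitely often. If every member of $D$ embeds in a member of $D'$, then $\Sigma^\xi D\le\Sigma^\xi D'$. In particular, $\Sigma^\xi D$ is well defined up to $\equiv$.

Let $\mathcal H$ be the smallest class that contains $1$ and is closed under $\equiv$, $\Sigma^\omega$ and $\Sigma^{\omega^*}$. Its members are scattered. Laver [7] proved that every countable scattered order is a finite sum of members of $\mathcal H$. Call such a sum $A_1+\dots+A_m$ *reduced* if no $A_i+A_{i+1}$ embeds in $A_i$ or in $A_{i+1}$. Deleting absorbed summands turns any such sum into an equivalent reduced one.

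A *signed forest* is a finite rooted forest with ordered roots $r_1,\dots,r_m$, in which every non-leaf $v$ has a sign $\xi_v\in\{\omega,\omega^*\}$. Put $A_v=1$ if $v$ is a leaf, and otherwise put
$$A_v=\Sigma^{\xi_v}\{A_c: c\text{ a child of }v\}.$$
The *value* of the forest is $A_{r_1}+\dots+A_{r_m}$. The forest is *reduced* if this sum is reduced and $A_c\not\le A_{c'}$ whenever $c,c'$ are distinct children of one vertex.

**Theorem A.** *Every scattered order $L$ of finite rank is equivalent to the value of a reduced signed forest. For any such forest, put $F_v=1+x$ if $v$ is a leaf, and otherwise put*
$$F_v(x,t)=\exp\int_0^t\sum_{c\text{ child of }v}\bigl(F_c(x,s)-1\bigr)\,ds .$$
*Let $F=F_{r_1}\cdots F_{r_m}$. Then for every $n$,*
$$T(n,L)=\int_0^\infty e^{-t}\,[x^n]F(x,t)\,dt .$$

Here $[x^n]F$ is a polynomial in $t$, and the integral replaces $t^p$ by $p!$. Once the forest is reduced, its signs play no role.

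The ordinals treated in [2] correspond to forests of paths with all signs $\omega$. For example, $F_\omega=e^{xt}$ and $F_{\omega^2}=\exp\bigl((e^{xt}-1)/x-t\bigr)$. For $n=1,2,3$ the formula gives $1,4,26$ for $\omega^2$ and $1,14,509$ for $\omega^3$, in agreement with [2]. The tree of $\zeta\omega^2$ branches. It has $F=\exp\int_0^t(F_{\omega^2}^2-1)\,ds$, and its first three degrees are $2,54,3886$.

In infinite rank only $T(1,L)$ remains to be found. An *ideal* of $\mathcal H$ is a nonempty, downward closed, upward directed subclass. For an ideal $J$, put
$$\liminf_{B\in J}T(1,B)=\sup_{C\in J}\ \min_{C\le B\in J}T(1,B).$$

**Theorem B.** *For a reduced sum, $T(1,A_1+\dots+A_m)=\sum_i T(1,A_i)$. For $A\in\mathcal H$ with $A\neq1$, the class $D(A)=\{B\in\mathcal H:B+B\le A\}$ has finitely many maximal ideals $J_1,\dots,J_k$, and*
$$T(1,A)=\sum_{j=1}^k\ \liminf_{B\in J_j}T(1,B).$$
*All these lower limits are finite.*

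Every $B\in D(A)$ satisfies $B<A$, and embeddability of countable orders is well founded [7]. So, starting from $T(1,1)=1$, Theorem B determines $T(1,L)$ for every scattered $L$. This completes the following table.

| $L$ | $n=1$ | $n\ge2$ |
|---|---|---|
| not scattered | $1$ | $\tan^{(2n-1)}(0)$ [4] |
| scattered, finite rank | Theorem A | Theorem A |
| scattered, infinite rank | Theorem B | $\infty$ [9] |

The *height* of a vertex $v$ is the largest distance from $v$ to a leaf descending from it. Let $a_v$ be the number of such leaves at that largest distance.

**Theorem C.** *Let $L$ be the value of a reduced forest of height $q+1\ge2$. Put*
$$\varphi(y)=\sum_v\bigl(e^{a_vy/q!}-1\bigr),\qquad \Phi(y)=\int_0^1\varphi(yu^q)\,du,$$
*where $v$ ranges over the non-root vertices of height $q$. Let $\tau>0$ solve $\varphi(\tau)=1$, and let $\gamma=\tau^{-1}(1-\Phi(\tau))^{-q}$. Then, with the constant $C_L>0$ given in (7),*
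$$T(n,L)\sim C_L\,\frac{(qn)!\,\gamma^n}{\sqrt n}\qquad(n\to\infty).$$

For example, $\gamma=1/(2\ln2-1)$ for $\omega^2$, and $\gamma\approx1.424$ for $\omega^3$.

**Corollary D.** *If $\omega\le\alpha<\beta<\omega^\omega$, then $T(n,\alpha)<T(n,\beta)$ for all sufficiently large $n$.*

**Sources of ideas.** The patterns of Section 3 generalize the colouring rules of [2], which build on [1]. Minimal decompositions go back to Jullien [6], and tree representations of scattered orders appear in [8, 9, 11]. That each finite rank has only finitely many indecomposable types is used in [3]. Proposition 7 is in the spirit of Laver's decomposition theorem [8]; we prove the form we need directly.

## 2. Reduced presentations

**Lemma 1.** *Let $A,B\in\mathcal H$.*

(a) *If $A$ embeds in a finite sum, or $A+A$ embeds in an $\omega$- or $\omega^*$-indexed sum, then $A$ embeds in one of the summands.*

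(b) *$A+A\not\le A$.*

(c) *$AB\in\mathcal H$.*

(d) *If $A\equiv\Sigma^\xi D$ with $D\subseteq\mathcal H$, then $D(A)$ is the downward closure of $D$ in $\mathcal H$, and all its members are $<A$.*

*Proof.* (a) The order $\Sigma^\omega D$ embeds in each of its nonempty final segments. Under an embedding into a finite sum, some such segment lands in a single summand. The case of $\omega^*$ is symmetric, and $A=1$ is trivial. For the second assertion, one of the two copies of $A$ meets only finitely many summands.

(b) Otherwise $A+1+A\le A$, and iterating gives $\mathbb Q\le A$.

(c) Induct on the construction of $B$, using $A\cdot\Sigma^\xi D\equiv\Sigma^\xi\{AC:C\in D\}$.

(d) This follows from (a) and (b). ∎

**Lemma 2.** *Let $L=A_1+\dots+A_m$ be reduced, and let $H\subseteq L$ be a copy of $L$. Then $A_i\le H\cap A_i$ for every $i$.*

*Proof.* Let $f:L\to H$ be an isomorphism. By Lemma 1(a), $f(A_i)$ contains a copy of $A_i$ lying in a single summand $A_{\pi(i)}$. The map $\pi$ is nondecreasing.

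Suppose $\pi(i)>i$ for some $i$, and take the largest such $i$. Then $i<m$ and $i+1\le\pi(i)\le\pi(i+1)\le i+1$. Hence $A_i+A_{i+1}\le A_{i+1}$, a contradiction. By symmetry, $\pi(i)<i$ is also impossible. ∎

**Lemma 3.** *Every scattered order of finite rank is equivalent to the value of a reduced signed forest.*

*Proof.* By induction on $d$, signed trees of height at most $d$ have only finitely many values up to $\equiv$. We show, also by induction, that an order of rank at most $d$ is equivalent to a finite sum of values of reduced trees of height at most $d$. This is clear for $d=0$.

Split an order of rank at most $d+1$ into an $\omega^*$-sum and an $\omega$-sum of orders of rank at most $d$. Each part is equivalent to a finite or $\xi$-indexed sum of values of reduced trees of height at most $d$.

In the infinite case, set aside finitely many initial summands (final ones if $\xi=\omega^*$) so that every remaining $\equiv$-class occurs infinitely often. The rest is equivalent to $\Sigma^\xi D$, where $D$ contains one representative of each maximal remaining class. This is the value of a reduced tree of height at most $d+1$, completing the induction.

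Finally, delete absorbed summands from the resulting finite sum. ∎

## 3. Proof of Theorem A

Fix a reduced signed forest, and linearly order the children of each vertex.

### Coordinates and patterns

An *address* is a pair $(v,s)$, where $v$ is a vertex and $s$ is a sequence of positive integers whose length is the distance from $v$ to its root. The children of $(v,s)$ are the addresses $(c,s^\frown a)$, where $c$ is a child of $v$ and $a\ge1$. We call $a$ the *label* of $(c,s^\frown a)$.

Order the children of $(v,s)$ lexicographically by $(a,c)$ if $\xi_v=\omega$, and in the reverse order if $\xi_v=\omega^*$. Together with the order of the roots, this orders the leaf addresses lexicographically. The leaf addresses descending from $u=(v,s)$ form an interval $L_u\equiv A_v$. We may therefore take $L$ to be the set of leaf addresses.

For $X\subseteq L$, consider the non-root addresses that belong to $X$ or have a descendant in $X$. Call $X$ *generic* if their labels are pairwise distinct and increase from parents to children. A *pattern* is a finite generic set for which these labels are exactly $1,\dots,p$, for some $p\ge0$.

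If $P$ is a pattern with $p$ labels and $\sigma:\{1,\dots,p\}\to\{1,2,\dots\}$ is strictly increasing, let $\sigma P$ be obtained by applying $\sigma$ to every integer coordinate. Every finite generic set equals $\sigma P$ for a unique pair $(P,\sigma)$.

If the forest has height $d$, an $n$-point pattern has at most $dn$ labels. So the number $N_n$ of $n$-point patterns is finite. We show that $T(n,L)=N_n$, and then compute $N_n$.

### Upper bound

Let $\chi$ be a finite colouring of the $n$-subsets of $L$. Apply Ramsey's theorem once for each $n$-point pattern. This gives an infinite set $M$ of positive integers such that $\chi(\sigma P)$ depends only on $P$ whenever $\sigma$ takes values in $M$.

Enumerate the non-root addresses $(v,s)$ by increasing sum of the entries of $s$, breaking ties between siblings by the order of their vertices. This enumeration has type $\omega$. Parents precede their children, and siblings appear in the lexicographic order of $(a,c)$. Let $\lambda$ send the $i$th address to the $i$th element of $M$.

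Define a map $e$ on addresses as follows. It fixes the root addresses, and if $e(v,s)=(v,s')$ and $u=(c,s^\frown a)$ is a child of $(v,s)$, then
$$e(u)=\bigl(c,\ {s'}^\frown\lambda(u)\bigr).$$
This map preserves the parent relation and the strict order of siblings. Hence $e(L)$ is a copy of $L$. It is generic and all its labels lie in $M$, so $\chi$ takes at most $N_n$ values on it.

### Lower bound

We may assume $N_n\ge1$. Colour each generic $n$-set by its pattern, and give the other $n$-sets any one of these colours. We show that every copy $H\subseteq L$ of $L$ realizes every pattern.

Call $u=(v,s)$ *large* if $A_v\le H\cap L_u$. Root addresses are large by Lemma 2, and a large leaf address belongs to $H$.

**Claim.** *If $u=(v,s)$ is large and $c$ is a child of $v$, then $(c,s^\frown a)$ is large for infinitely many $a$.*

Fix $N$. By Lemma 1(d), $A_v$ does not embed in $L_{u'}$ for any child $u'$ of $u$. By Lemma 1(a), it therefore embeds in the sum of the sets $H\cap L_{u'}$ over the children $u'$ with label greater than $N$.

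Since $A_c+A_c\le A_v$, Lemma 1(a) gives $A_c\le H\cap L_{(c',s^\frown a)}$ for some child $c'$ of $v$ and some $a>N$. Then $A_c\le A_{c'}$, so $c'=c$ because the forest is reduced. This proves the claim.

Given a pattern $P$, choose $\sigma(1)<\dots<\sigma(p)$ successively. The label $i$ belongs to a unique address $(c,s^\frown i)$ among the points of $P$ and their ancestors. Let $(v,s)$ be its parent. All entries of $s$ are less than $i$, so $(v,\sigma s)$ is already defined and, inductively, large. By the claim, we can choose $\sigma(i)$ above all previous values so that $(c,(\sigma s)^\frown\sigma(i))$ is large. At the end, $\sigma P\subseteq H$. Hence $T(n,L)=N_n$.

### Counting

We claim that
$$F_v(x,t)=\sum_P x^{|P|}\frac{t^{p(P)}}{p(P)!},\tag{1}$$
where $P$ ranges over the patterns of the tree rooted at $v$, including the empty one, and $p(P)$ is the number of labels. For a leaf, both sides are $1+x$.

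If $v$ is not a leaf, a pattern partitions its labels into blocks, one for each child of the root address that it uses. A block $K$ carries a child $c$ of $v$ and a nonempty generic set for the tree at $c$ with label set $K\setminus\{\min K\}$. The integer $\min K$ labels the child address itself. Conversely, any partition with such data determines a unique pattern.

By induction, the exponential generating function of one block is $\int_0^t\sum_c(F_c-1)\,ds$. The exponential formula gives (1).

A pattern of the whole forest distributes its labels among the trees, so its generating function is $F$. Thus $N_n=\sum_p p!\,[x^nt^p]F$. With Lemma 3, this proves Theorem A. ∎

## 4. Proof of Theorem B

Write $\theta(A)=T(1,A)$. In this section, "increasing" means weakly increasing. The main task is to show that the lower limits in Theorem B are finite. The induction requires a stronger statement, about iterated sequences of orders.

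### Well-quasi-orders and arrays

Let $V_0$ be the set of isomorphism types in $\mathcal H$, and let $V_{r+1}$ be the set of nonempty countable subsets of $V_r$. Extend embeddability to $V=\bigcup_rV_r$ recursively: $X\le Y$ if every element of $X$ is $\le$ some element of $Y$. When an order $A\in V_0$ is compared with a set, it is treated as having the single element $A$. A simple induction shows that $X\in Y$ implies $X\le Y$.

Laver [7] proved that the countable linear orders are better-quasi-ordered by embeddability. The iterated power sets of a better-quasi-order, ordered as above, together form a well-quasi-order ([12]; see [13, §3]). Thus **$V$ is a well-quasi-order**. We use these standard properties of a well-quasi-order:

* **(W1)** It is well founded, and every sequence has an increasing subsequence.
* **(W2)** Every decreasing sequence of downward closed sets stabilizes.
* **(W3)** Every subset is a finite union of directed sets. Hence every nonempty countable subset contains finitely many increasing sequences whose terms together are cofinal in it.

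An *array of depth $0$* is a member of $\mathcal H$. An *array of depth $r+1$* is an increasing sequence $f=(f_i)$ of arrays of depth $r$. We compare arrays as members of $V$, replacing sequences by their sets of terms. The orders at the bottom of an array are its *entries*. Passing to a subsequence gives an equivalent array.

For arrays $f,g$ of the same depth, define $fg$ and $f\xi$ entrywise. For a finite nonempty set $G$ of arrays of depth $r+1$, define $S^\xi(G)$, of depth $r$, by summing the innermost sequences:
$$S^\xi(G)=\Sigma^\xi\{g_i:g\in G,\ i\in\mathbb N\}\quad(r=0),\qquad S^\xi(G)_i=S^\xi(\{g_i:g\in G\})\quad(r>0).$$

Induction on depth shows that these operations produce arrays and are monotone in their arguments. In the inductive step, one index can serve as a common witness for finitely many inequalities, because the sequences are increasing. Moreover, $f\le g$ implies $f\xi\le g\xi$ even when the depths differ, directly from the recursive definition of $\le$. Finally,
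$$g\le g\xi\le S^\xi(G)\qquad(g\in G).\tag{2}$$
This is clear when $g$ has depth one, and follows in general by induction.

**Lemma 4.** *An array $f$ of depth $r$ with an entry other than $1$ is equivalent to some $S^\xi(G)$, where $G$ is a finite set of arrays of depth $r+1$.*

*Proof.* If $r=0$, write $f\equiv\Sigma^\xi D$ and apply (W3) to $D$.

If $r>0$, then all but finitely many $f_i$ have an entry other than $1$. For these, $f_i\equiv S^{\xi_i}(G_i)$ by induction. By (W1), pass to a subsequence on which $\xi_i=\xi$ is constant and the $G_i$ increase. Apply (W3) to $\bigcup_iG_i$ to obtain a finite set $G$ of increasing sequences. Each $G_i$ is $\le\{g_j:g\in G\}$ for some $j$, and each $\{g_j:g\in G\}$ is $\le G_i$ for some $i$. Monotonicity gives $f\equiv S^\xi(G)$. ∎

The next lemma divides one array by another.

**Lemma 5.** *Let $a\le b$ be arrays of depth $r$, and let $\xi\in\{\omega,\omega^*\}$. There are arrays $x,m$ of depth $r$ such that*
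$$b\le xm,\qquad am\le b,\qquad x\le b\xi,\qquad a\xi\xi\not\le x.$$

*Proof.* First let $r=0$. By well-founded induction on $b\ge a$, we find $m\in\mathcal H$ and a countable set $E\subseteq\mathcal H$ such that:

* $am\le b$;
* $b$ embeds in an $m$-indexed sum of members of $E$;
* every $e\in E$ satisfies $e\le b$ and $a+a\not\le e$.

If $a+a\not\le b$, take $m=1$ and $E=\{b\}$. Otherwise write $b\equiv\Sigma^{\xi'}D$. By Lemma 1(d), $a$ embeds in some member of $D$, and all members of $D$ are $<b$.

For $c\in D$ with $a\le c$, take $m_c,E_c$ from the induction hypothesis. For the other $c\in D$, put $m_c=1$ and $E_c=\{c\}$. In both cases $am_c$ embeds in a member of $D$. So $m=\Sigma^{\xi'}\{m_c:c\in D\}$ and $E=\bigcup_cE_c$ have the three properties.

Now put $x=\Sigma^\xi E$. Then $b\le xm$ and $x\le b\xi$. If $a\xi\xi\le x$, then Lemma 1(a) gives $a\xi\le e$ for some $e\in E$. This contradicts $a+a\not\le e$.

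Next let $r>0$. Let $\mathcal M_i$ be the set of arrays $m'$ of depth $r-1$ such that $a_im'\le b_j$ for some $j$. These sets are downward closed and decrease with $i$. By (W2), there is $i_0$ such that $\mathcal M_{i_0}\subseteq\mathcal M_i$ for all $i$.

For all large $j$ we have $a_{i_0}\le b_j$. Apply the induction hypothesis to this pair to obtain $x_j,m_j$. Pass to a subsequence along which both increase, and call the resulting arrays $x$ and $m$.

Clearly $b\le xm$ and $x\le b\xi$. Every $m_j$ lies in $\mathcal M_{i_0}$, hence in every $\mathcal M_i$, so $am\le b$. Finally, $a_{i_0}\xi\xi\not\le x_j$ for every $j$, so $a\xi\xi\not\le x$. ∎

### Cofinal families of bounded degree

Let $g^1,\dots,g^k$ be increasing sequences in $\mathcal H$ with $\theta(g^j_i)\le N_j<\infty$ for all $i$. Then
$$\theta\bigl(S^\xi(\{g^1,\dots,g^k\})\bigr)\le N_1+\dots+N_k.\tag{3}$$
To see this, finitely colour the equivalent order $\sum_{i\in\xi}(g^1_i+\dots+g^k_i)$. Inside each $g_i^j$, choose a copy of it with at most $N_j$ colours. For each $j$, keep infinitely many of these copies that use the same set of colours. The union of the copies kept contains a copy of the whole sum.

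Let $\mathcal C_1\subseteq\mathcal C_2\subseteq\cdots$ be the smallest $\equiv$-closed classes that contain $1$ and satisfy the following rule: if each $g^j$ is an increasing sequence in $\mathcal C_{N_j}$ and $N_1+\dots+N_k\le N$, then $S^\xi(\{g^1,\dots,g^k\})\in\mathcal C_N$. By (3), $\theta\le N$ on $\mathcal C_N$.

**Lemma 6.**

(a) *If $A\in\mathcal C_N$ and $B\in\mathcal C_{N'}$, then $AB\in\mathcal C_{NN'}$.*

(b) *If all entries of an array $f$ lie in $\mathcal C_N$, then there is an array $w$ of the same depth, with entries in $\mathcal C_1$, such that $f\le w\le f^N$.*

*Proof.* (a) Induct on the construction of $B$, distributing $A$ over the summands.

(b) First let $f=A$ have depth $0$, and induct on its construction. The case $A=1$ is trivial. Let $A\equiv S^\xi(\{g^1,\dots,g^k\})$ as in the rule. Choose $W_i^j\in\mathcal C_1$ with $g_i^j\le W_i^j\le(g_i^j)^{N_j}$. By (a), $W_i=W_i^1\cdots W_i^k$ lies in $\mathcal C_1$. Also
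$$g_i^j\le W_i\le A^{N-1}g_i^k\qquad\text{for every }j.$$
Let $W$ be $\Sigma^\xi$ of the terms of an increasing subsequence of $(W_i)$. Then $W\in\mathcal C_1$, and
$$A\le W\le A^{N-1}\cdot\Sigma^\xi\{g_i^k:i\in\mathbb N\}\le A^N.$$

For positive depth, choose $w_i$ for each $f_i$ by induction on depth, and pass to an increasing subsequence. ∎

Call an array *tame* if it is equivalent to an array of the same depth whose entries all lie in a single $\mathcal C_N$.

**Proposition 7.** *Every array is tame.*

*Proof.* Suppose not. Choose $f$ minimal in $V$ among non-tame arrays, and of least depth $r$ among the non-tame arrays equivalent to it. Then $f$ has an entry other than $1$, so $f\equiv S^\xi(G)$ by Lemma 4.

By (2), $g\le f$ for all $g\in G$. If all these inequalities were strict, every $g$ would be tame, and then so would $f$. Hence $f\le g$ for some $g\in G$, and (2) gives
$$f\xi\le g\xi\le f.$$

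Apply Lemma 5 with $a=b=f$. We have $x\le f\xi\le f$. Since $f\xi\xi\le f$ but $f\xi\xi\not\le x$, in fact $x<f$, so $x$ is tame. Also
$$f\le xm\le fm\le f,$$
so $f\equiv xm$ and $m\le f$. If $m<f$, then $m$ is tame, and $f$ is tame by Lemma 6(a). Therefore $m\equiv f$, and $ff\le f$.

By Lemma 1(b), this forces $r>0$. Each $f_i$ satisfies $f_i\le f$ and has smaller depth, so it is tame. By Lemma 6(b), there are integers $N_i$ and arrays $w_i$ of depth $r-1$, with entries in $\mathcal C_1$, such that
$$f_i\le w_i\le f_i^{N_i}.$$
Since $f^{N_i}\le f$, each $w_i$ is $\le$ some $f_j$. An increasing subsequence of $(w_i)$ is therefore an array of depth $r$ that is equivalent to $f$ and has entries in $\mathcal C_1$. This is a contradiction. ∎

### The exact recursion

At depth $0$, Proposition 7 shows that $\theta$ is finite on $\mathcal H$.

For a reduced sum, the inequality $\theta(\sum_i A_i)\le\sum_i\theta(A_i)$ is immediate. For the reverse inequality, colour each $A_i$ so that every copy of $A_i$ inside it has at least $\theta(A_i)$ colours. Use disjoint sets of colours for different $i$, and apply Lemma 2.

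Now let $A\equiv\Sigma^\xi D$ with $D\subseteq\mathcal H$. By Lemma 1(d) and (W3), $D(A)$ is a finite union of ideals, each generated by an increasing sequence. An ideal contained in a finite union of downward closed sets lies in one of them. So $D(A)$ is the union of its finitely many maximal ideals $J_1,\dots,J_k$, and each has an increasing cofinal sequence.

By Proposition 7 at depth $1$, each $\ell_j=\liminf_{B\in J_j}\theta(B)$ is finite. Choose an increasing cofinal sequence $(B^j_i)_i$ in $J_j$ with $\theta(B_i^j)\le\ell_j$. Then
$$A\equiv A':=\sum_{i\in\xi}(B_i^1+\dots+B_i^k),$$
and (3) gives $\theta(A)\le\sum_j\ell_j$.

For the lower bound, use directedness to choose $C_j\in J_j$ that lies in no other maximal ideal and satisfies $\theta(B)\ge\ell_j$ whenever $C_j\le B\in J_j$. Fix $j$. Call an order *good* if every finite colouring of it admits a copy of $C_j$ with fewer than $\ell_j$ colours.

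**Claim.** *No $B_i^j$ is good.*

Otherwise, take a good order $B\le B_i^j$ that is minimal under embeddability. Write $B$ as a finite sum of members of $\mathcal H$. Some summand is good. Indeed, by Lemma 1(a), colourings witnessing that no summand is good would combine to show that $B$ is not good. Minimality now gives $B\in\mathcal H$. Thus $C_j\le B\in J_j$, and so $\theta(B)\ge\ell_j$.

Take a finite colouring $\chi$ of $B$ under which every copy of $B$ has at least $\ell_j$ colours. For each set $K$ of fewer than $\ell_j$ colours, we have $\chi^{-1}(K)<B$, so $\chi^{-1}(K)$ is not good. Choose a colouring $\chi_K$ witnessing this, and extend it to a finite colouring of $B$.

Since $B$ is good, some copy of $C_j$ has fewer than $\ell_j$ colours in the common refinement of $\chi$ and all the $\chi_K$. This copy lies in some $\chi^{-1}(K)$, contradicting the choice of $\chi_K$. The claim follows.

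So $B_i^j$ has a finite colouring under which every copy of $C_j$ has at least $\ell_j$ colours. Since $\theta(B_i^j)\le\ell_j$, we may restrict to a copy of $B_i^j$ and rename colours so that this colouring uses a fixed set $K_j$ of $\ell_j$ colours. Take the sets $K_j$ pairwise disjoint, and combine all these colourings into a colouring of $A'$.

Every copy $H$ of $A'$ contains a copy of $C_j+C_j$. By Lemma 1(a), $H$ contains a copy of $C_j$ inside a single $B_i^{j'}$. The choice of $C_j$ forces $j'=j$. Hence $H$ has all colours in $K_j$, for every $j$. This gives $\theta(A)\ge\sum_j\ell_j$ and proves Theorem B. ∎

## 5. Asymptotics

### Proof of Theorem C

Write $F_v=\sum f^v_{n,p}x^nt^p$. By its definition, this is an entire function with nonnegative coefficients. Let $v$ have height $h$. By (1), $f^v_{n,p}=0$ unless $p\le hn$, and $f^v_{1,h}=a_v/h!$. If $h\ge1$, the terms $x^nt^p$ of $\log F_v$ satisfy $n\ge1$ and $p\le(h-1)n+1$. Among them, $p=hn$ is possible only for $n=1$.

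It follows that for $h\le q$, the function $\widetilde F_v(y,z)=F_v(yz^q,1/z)$ extends to an entire function with nonnegative coefficients, and
$$\widetilde F_v=\begin{cases}e^{a_vy/q!}+O(z),&h=q,\\[2pt] 1+\dfrac{a_v}{h!}\,yz^{q-h}+O(z^{q-h+1}),&h<q.\end{cases}\tag{4}$$

For a root $v$ of height $q+1$,
$$\log F_v(yz^q,1/z)=\sum_{c\text{ child of }v}\ \sum_{n\ge1,\ p\ge0}\frac{f^c_{n,p}}{p+1}\,y^nz^{qn-p-1}.$$
By (4), the terms with $p=qn$, summed over all such roots, add up to $\Phi(y)/z$. The remaining terms form an entire function. Therefore
$$F(yz^q,1/z)=e^{\Phi(y)/z}R(y,z),\qquad R=\sum_{j\ge0}R_j(y)z^j,$$
where $R$ is entire with nonnegative coefficients and $R_0(0)=1$. Every monomial $y^nz^j$ of $R$ has $j\le qn$.

Consequently $[x^n]F=t^{qn}[y^n]\,e^{t\Phi(y)}R(y,1/t)$. Replace $t^p$ by $p!$, and use the formal identity $\sum_k(N+k)!\,\Phi^k/k!=N!\,(1-\Phi)^{-N-1}$. Theorem A becomes
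$$T(n,L)=\Lambda_n(R):=\sum_{j=0}^{qn}(qn-j)!\,[y^n]\,R_j(y)\bigl(1-\Phi(y)\bigr)^{j-1-qn}.\tag{5}$$

Note that $0<\Phi(\tau)<\varphi(\tau)=1$. Put $\kappa=\tau\varphi'(\tau)/(1-\Phi(\tau))$.

**Lemma 8.** *If $U=\sum_{j\ge s}U_j(y)z^j$ is entire and $U_s(\tau)\neq0$, then*
$$\Lambda_n(U)\sim\frac{U_s(\tau)(1-\Phi(\tau))^{s-1}}{\sqrt{2\pi\kappa n}}\,(qn-s)!\,\gamma^n.\tag{6}$$

*Proof.* The function $B=(1-\Phi)^{-q}$ is analytic near the disc $|y|\le\tau$, and all its Taylor coefficients are positive. Comparing coefficients gives $\Phi+qy\Phi'=\varphi$, so
$$\frac{yB'(y)}{B(y)}=1-\frac{1-\varphi(y)}{1-\Phi(y)}.$$
Hence
$$\frac{e^{-i\vartheta}B(\tau e^{i\vartheta})}{B(\tau)}=1-\frac{\kappa\vartheta^2}{2}+O(\vartheta^3).$$
By positivity of the coefficients, the left side has modulus less than $1$ for $0<|\vartheta|\le\pi$. Since $B(\tau)/\tau=\gamma$, Cauchy's formula on $|y|=\tau$ and Laplace's method give the standard large-powers estimate (compare [5, §VIII.8])
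$$[y^n]\,g(y)B(y)^n=\frac{g(\tau)+o(1)}{\sqrt{2\pi\kappa n}}\,\gamma^n$$
for every $g$ analytic near the disc. With $g=U_s(1-\Phi)^{s-1}$, this shows that the term $j=s$ of $\Lambda_n(U)$ is asymptotic to the right side of (6).

For $s<j\le qn$ and $|y|=\tau$, we have $|1-\Phi(y)|^{j-1-qn}\le B(\tau)^n$. By Cauchy's inequality, the other terms have total modulus at most
$$(qn-s-1)!\,\gamma^n\sum_j\max_{|y|=\tau}|U_j(y)|.$$
The sum is finite because $U$ is entire. This bound is $O(n^{-1/2})$ times the main term. ∎

Apply Lemma 8 to (5) with $U=R$ and $s=0$, noting that $R_0(\tau)\ge1$. This proves Theorem C, with
$$C_L=\frac{R_0(\tau)}{\sqrt{2\pi\,\tau\varphi'(\tau)\,(1-\Phi(\tau))}}.\tag{7}$$
∎

### Proof of Corollary D

Let $k_h(\alpha)$ be the coefficient of $\omega^h$ in the Cantor normal form of $\alpha$. A reduced forest for $\alpha$ consists of $k_h(\alpha)$ paths of height $h$, for each $h$.

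For $\omega k+m$ with $k\ge1$, we have $F=e^{kxt}(1+x)^m$. Thus $T(n,\omega k+m)=k^n(1+1/k)^m$ for $n\ge m$. This settles the case $\beta<\omega^2$. Together with Theorem C, it also settles the case where $\alpha$ and $\beta$ have different leading exponents. So assume that both have leading exponent $q+1\ge2$.

The derivative of $y(1-\Phi)^q$ is $(1-\Phi)^{q-1}(1-\varphi)$. Hence
$$1/\gamma=\max\{y(1-\Phi(y))^q:\ y>0,\ \Phi(y)<1\}.$$
Since $\Phi$ is proportional to $k_{q+1}$, the constant $\gamma$ strictly increases with $k_{q+1}$. This settles the case of different leading coefficients.

In the remaining case, $\alpha$ and $\beta$ have the same $\Phi$. Let $h\le q$ be the largest exponent at which their coefficients differ, and put $\delta=k_h(\beta)-k_h(\alpha)>0$. Let $\rho$ be the ordinal formed by the terms of $\alpha$ with exponent at least $h$. Write $R^\alpha,R^\beta,R^\rho$ for the corresponding functions $R$. Then
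$$R^\beta-R^\alpha=R^\rho\cdot\Bigl(\widetilde F_{\omega^h}^{\,\delta}\prod_{i<h}\widetilde F_{\omega^i}^{\,k_i(\beta)}-\prod_{i<h}\widetilde F_{\omega^i}^{\,k_i(\alpha)}\Bigr).$$
By (4), the lowest term in $z$ of the bracket is $e^{\delta y/q!}-1$ if $h=q$, and $\delta yz^{q-h}/h!$ if $h<q$. Its coefficient is positive at $y=\tau$, as is $R_0^\rho(\tau)$. Lemma 8 now gives
$$T(n,\beta)-T(n,\alpha)=\Lambda_n(R^\beta-R^\alpha)>0$$
for all sufficiently large $n$. ∎

## References

1. A. Blass, N. Dobrinen, D. Raghavan, *The next best thing to a P-point*, J. Symb. Log. 80 (2015), 866–900.
2. J. Boyland, W. Gasarch, N. Hurtig, R. Rust, *Big Ramsey degrees of countable ordinals*, arXiv:2305.07192.
3. K. Dasilva Barbosa, D. Mašulović, R. Nenadov, *A short note on the characterization of countable chains with finite big Ramsey spectra*, arXiv:2305.02648.
4. D. Devlin, *Some partition theorems and ultrafilters on $\omega$*, Ph.D. thesis, Dartmouth College, 1979.
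5. P. Flajolet, R. Sedgewick, *Analytic Combinatorics*, Cambridge University Press, 2009.
6. P. Jullien, *Contribution à l'étude des types d'ordres dispersés*, thesis, Marseille, 1969.
7. R. Laver, *On Fraïssé's order type conjecture*, Ann. of Math. 93 (1971), 89–111.
8. R. Laver, *An order type decomposition theorem*, Ann. of Math. 98 (1973), 96–119.
9. D. Mašulović, *Big Ramsey spectra of countable chains*, Order 40 (2023), 237–256.
10. D. Mašulović, B. Šobot, *Countable ordinals and big Ramsey degrees*, Combinatorica 41 (2021), 425–446.
11. A. Montalbán, *Equivalence between Fraïssé's conjecture and Jullien's theorem*, Ann. Pure Appl. Logic 139 (2006), 1–42.
12. C. St. J. A. Nash-Williams, *On well-quasi-ordering infinite trees*, Proc. Cambridge Philos. Soc. 61 (1965), 697–720.
13. Y. Pequignot, *Towards better: a motivated introduction to better-quasi-orders*, EMS Surv. Math. Sci. 4 (2017), 185–218.
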